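\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\dee}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\Gq}{\ensuremath{({\rm G}_q)}}
\newcommand{\Sq}{\ensuremath{({\rm S}_q)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Blow-up at a prescribed time for semilinear heat equations of Osgood type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be non-decreasing and locally Lipschitz with $\int_1^\infty{\rm d}s/f(s)=\infty$, so that non-negative solutions of $u_t=\Delta u+f(u)$ with bounded data are global. Laister, Robinson and Sier\.z\k{e}ga constructed such functions $f_k$, of growth order $k$, for which some datum in $L^q(\R^n)$ has lifespan zero when $k>q(1+2/n)$. We determine all possible lifespans, for every such $f$, every $n$ and every $1\le q<\infty$. Either all non-negative data in $L^q(\R^n)$ give global solutions, or every $T\in[0,\infty]$ is the lifespan of a dense set of data; an explicit growth condition decides which. Compactly supported data have a second threshold. For $f_k$ their lifespan can be zero when $k>1+2q/n$, but it can be finite and positive exactly when also $(n-2)k>n$. For general $f$ we give optimal growth conditions that exclude, or force, finite positive lifespans for such data.
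\end{abstract}

\section{Introduction}

This paper concerns the lifespan of non-negative solutions of
\begin{equation}\label{pde}
u_t=\Delta u+f(u)\quad\text{in }\R^n,\qquad u(0)=u_0 .
\end{equation}
The standing hypotheses are those of Laister, Robinson and Sier\.z\k{e}ga \cite{LRS}:
\begin{itemize}
\item[(H1)] $0\le u_0\in L^q(\R^n)$, where $1\le q<\infty$;
\item[(H2)] $f$ is locally Lipschitz and non-decreasing on $[0,\infty)$, with $f(0)=0<f(s)$ for $s>0$;
\item[(H3)] $\int_1^\infty{\rm d}s/f(s)=\infty$.
\end{itemize}
The Osgood condition (H3) says that no solution of $\dot v=f(v)$ blows up. By comparison, a solution of \eqref{pde} that is bounded at one time can be continued for ever. For unbounded data we use the following weak notion of solution \cite{QS}, in which $S(t)$ is the heat semigroup.

\begin{definition}
An {\rm integral solution} of \eqref{pde} on $[0,T)$ is a measurable, almost everywhere finite function $u\ge0$ satisfying
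\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\dee s
\end{equation}
almost everywhere in $\R^n\times[0,T)$. The {\rm lifespan} $T^*(u_0)$ is the supremum of the $T$ for which one exists, and is zero if there is no such $T$. We write $\TT_q$ for the set of lifespans of data satisfying {\rm(H1)}, and $\TT_q^c$ for the set of lifespans of those with compact support.
\end{definition}

The main theorem of \cite{LRS} states that $0\in\TT_q$ for a family of nonlinearities $f_k$, provided that $k>q(1+2/n)$. A version for bounded domains is in \cite{LRS2}. The closest later work is by Laister, Robinson, Sier\.z\k{e}ga and Vidal-L\'opez \cite{LRSV}. They proved that all data have a local solution \emph{bounded in $L^q$} if and only if
\[
\limsup_{s\to\infty}\frac{f(s)}{s^{1+2q/n}}<\infty\quad(q>1),\qquad
\int_1^\infty\frac{f(s)}{s^{2+2/n}}\dee s<\infty\quad(q=1).\tag*{\Gq}
\]
(For $q=1$ this is an equivalent form of their condition.) For $q>1$ they asked whether the failure of \Gq{} also produces blow-up in $L^1_{\rm loc}$. For further work on local solvability and instantaneous blow-up see \cite{FHIL,FHL,Tor}. These results leave open whether an Osgood nonlinearity allows a solution to start and later cease to exist. We know of no earlier example with (H1--H3) and $0<T^*(u_0)<\infty$.

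Our main result, Theorem~\ref{main}, determines $\TT_q$ with no further hypothesis:
\[
\TT_q=\{\infty\}\quad\text{if \Gq{} holds},\qquad\TT_q=[0,\infty]\quad\text{if \Gq{} fails}.
\]
In the second case, for any $T>0$ there is a solution that is classical up to and including time $T$, and is identically infinite afterwards. The special case $T=0$ closes the gap $1+2q/n<k\le q(1+2/n)$ of \cite{LRS}, and answers the question of \cite{LRSV} in the present setting.

The blow-up in \cite{LRS} is caused by a singularity at the origin, so it is natural to ask for $\TT_q^c$ as well. For $n\ge3$ the answer involves the Serrin and Sobolev exponents
\[
p_*=\frac n{n-2}=1+\kappa,\qquad p_S=\frac{n+2}{n-2}=1+2\kappa,\qquad\text{where }\kappa=\frac2{n-2}.
\]
Suppose that \Gq{} fails. Then $\TT_q^c=\{0,\infty\}$ if $n=1$, if $n=2$ and $f$ grows at most exponentially, or if $n\ge3$ and $f(s)=O(s^{p_*})$ (Theorem~\ref{law}). On the other hand $\TT_q^c=[0,\infty]$ if $n\ge3$ and $\limsup s^{-p_S}f(s)>0$ (Theorem~\ref{compact}). The growth bounds in the first statement and the exponent in the second are optimal. For $f_k$ the classification is complete (Corollary~\ref{family}).

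Several ideas are borrowed. Complete blow-up is understood as in Baras and Cohen \cite{BC}. The supersolutions in Lemma~\ref{reg} follow \cite{W,RS,LRSV}, and Lemma~\ref{ign} is a quantitative form of the spreading effect of Aronson and Weinberger \cite{AW}. The barrier in Proposition~\ref{front} is of Fife--McLeod type \cite{FM}. The weighted energy in Lemma~\ref{weighted}, and its use to detect propagation, come from Muratov and Zhong \cite{M,MZ}. Tuning an amplitude to a threshold goes back to \cite{NST}, and data are built by successive modification, for other purposes, in \cite{PY,QS2}.

Sections 2 and 3 collect estimates for minimal and for radial solutions, and Section 4 introduces a class of Osgood nonlinearities. The main theorem is proved in Section 5. Sections 6 and 7 treat compactly supported data, and Section 8 says what remains open.

\section{Estimates for minimal solutions}

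Let $B_r(y)$ be the ball of radius $r$ about $y$, let $B_r=B_r(0)$, and let $\chi_r$ be the characteristic function of $B_r$. A function is called \emph{radial} if it is a non-negative, non-increasing function of $|x|$; we then write $u(r,t)$ for its value at $|x|=r$. Let $\mathcal D$ be the set of non-negative functions in $C_c^\infty(\R^n)$.

For measurable $u_0\ge0$, let $U[u_0]$ be the increasing limit, with values in $[0,\infty]$, of the Picard iterates for \eqref{mild} started from zero. By monotone convergence it satisfies \eqref{mild}, lies below every supersolution of \eqref{mild}, commutes with increasing limits of data, and has the semigroup property. Thus $T^*(u_0)$ is the time up to which $U[u_0]$ is finite almost everywhere. Since $U[u_0](t)\ge S(t-t_j)U[u_0](t_j)$,
\begin{equation}\label{complete}
U[u_0](t_j)\ge2^j\chi_1\ \text{ with }t_j\to T\quad\Longrightarrow\quad U[u_0]\equiv\infty\ \text{ for }t>T.
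\end{equation}

For bounded data $u=U[u_0]$ is the global classical solution. On bounded time intervals it is bounded and depends continuously on $u_0$ in the supremum norm. It is radial if $u_0$ is. If $u_0\in\mathcal D$, then on such intervals $u_t$, $\nabla u$ and $\Delta u$ are bounded, $u\to0$ uniformly as $|x|\to\infty$, and $u$ is continuous into $H^2\cap L^1$ and $C^1$ into $L^2$.

Call $u_0$ \emph{regular} if $U[u_0](t)$ is bounded for every $t>0$. By (H3) it suffices to check this for arbitrarily small $t$. Regular data have infinite lifespan.

\begin{lemma}\label{reg}
A datum $u_0\ge0$ is regular in each of the following cases:
\begin{itemize}
\item[\rm(a)] $q>1$, \Gq{} holds, and $u_0\le C_0+V$, where $C_0$ is a constant and $V\ge0$ has weak $L^q$ norm at most $\ep_0(f,n,q)$;
\item[\rm(b)] \Gq{} holds and $u_0\in L^q$;
\item[\rm(c)] $n=2$, $f(s)\le C\e^{\gamma s}$ with $\gamma>0$, and $\e^{2\gamma u_0}\in L^1+L^\infty$.
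\end{itemize}
\end{lemma}

\begin{proof}
In each case we give a function $\bar u$, bounded for $t>0$, that is a supersolution of \eqref{mild} for small $t$.

(a) Let $p=1+2q/n$, $1<\alpha<\min(p,q)$ and $W=(S(t)V^\alpha)^{1/\alpha}\ge S(t)V$. Then $\|W(t)\|_\infty\le C\ep_0t^{-1/(p-1)}$, so
\[
\int_0^tS(t-s)W(s)^p\dee s\le W(t)^\alpha\int_0^t\|W(s)\|_\infty^{p-\alpha}\dee s\le C\ep_0^{p-1}W(t).
\]
Take $\bar u=C_0+1+2W$, and note that $f(\bar u)\le C'+CW^p$ with $C$ independent of $C_0$.

(b) If $q>1$, apply (a) with $V=(u_0-C_0)_+$ and $C_0$ large. If $q=1$, put
\[
F(s)=\sup_{1\le\sigma\le s}\frac{f(\sigma)}\sigma\le2\int_1^{2s}\frac{f(\sigma)}{\sigma^2}\dee\sigma .
\]
Fubini's theorem gives $\int_1^\infty s^{-1-2/n}F(s)\dee s<\infty$. Hence $\bar u=2S(t)u_0+1$ satisfies $\int_0^tS(t-s)f(\bar u)\dee s\le\bar u(t)\int_0^tF(Cs^{-n/2})\dee s\le\bar u(t)/2$ for small $t$.

(c) Take $\bar u=S(t)u_0+1$. By Jensen's inequality $f(\bar u)\le C(S(t)\e^{2\gamma u_0})^{1/2}\le Ct^{-1/2}$ for $t\le1$.
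\end{proof}

We turn to lower bounds. As in \cite{LRSV}, there is a $\beta=\beta(n)\in(0,1)$ with
\begin{equation}\label{beta}
S(t)\chi_R\ge\beta\chi_{R+\sqrt t}\qquad(0<t\le R^2).
\end{equation}
Indeed, if $|x|\le R+\sqrt t$ then $B_R\cap B_{3\sqrt t}(x)$ contains a ball of radius $\sqrt t$. Fix a radial $\zeta\in\mathcal D$ with $\chi_2\le\zeta\le\chi_3$, and for $b>0$ set
\[
r(b)=\beta^{-1}\sqrt{b/f(b)},\qquad\Psi_b(x)=\beta^{-1}b\,\zeta(x/r(b)).
\]
Then
\begin{equation}\label{norm}
\|\Psi_b\|_q^q=C\big(b^{1+2q/n}/f(b)\big)^{n/2}.
\end{equation}

\begin{lemma}\label{ign}
If $r=r(b)$ and $u_0\ge\beta^{-1}b\chi_{2r}$, then $U[u_0](t)\ge b\chi_{t/2r}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $u=U[u_0]$ and suppose that $u(t_0)\ge\beta^{-1}b\chi_R$ with $R\ge2r$. By \eqref{beta}, $u\ge b\chi_R$ on $[t_0,t_0+2r^2]$, and so
\[
u(t_0+2r^2)\ge f(b)\int_0^{r^2}S(2r^2-s)\chi_R\dee s\ge\beta r^2f(b)\chi_{R+r}=\beta^{-1}b\chi_{R+r}.
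\]
By induction $u\ge b\chi_{(i+2)r}$ on $[2ir^2,2(i+1)r^2]$ for every $i\ge0$.
\end{proof}

The next lemma is the computation behind \cite[Theorem 4.1]{LRSV}. Let $\vartheta_\varrho\in\mathcal D$ be a radial mollifier of unit mass supported in $B_\varrho$.

\begin{lemma}\label{dirac}
If $({\rm G}_1)$ fails and $m,t>0$, then $U[m\vartheta_\varrho](x,t)\to\infty$ as $\varrho\to0$, for every $x$.
\end{lemma}

\begin{proof}
The function $mS(s)\vartheta_\varrho$ converges to a multiple of the heat kernel, which is at least $cs^{-n/2}$ on $B_{\sqrt s}$. By \eqref{mild} and Fatou's lemma, the lower limit in question is at least $c'\int_0^{t/2}s^{n/2}f(cs^{-n/2})\dee s=\infty$.
\end{proof}

\section{Estimates for radial solutions}

In this section $n\ge3$, $g$ is locally Lipschitz and non-decreasing with $g(0)=0$, and $G(s)=\int_0^sg\le sg(s)$. For radial $z$ put
\[
D_s=\frac12\int_{B_s}|\nabla z|^2,\qquad P_s=\int_{B_s}G(z).
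\]

\begin{lemma}\label{poh}
Let $z\in C^2(\R^n)$ be radial and $h=\Delta z+g(z)$. Then, with $C=C(n)$ and $\|h\|=\|h\|_{L^2(B_{2s})}$,
\begin{align}
\int_{B_s}g(z)&\le C\big(s^{n-2}z(s)+s^{n/2}\|h\|\big),\label{poh1}\\
nP_s-(n-1)D_s&\le C\big(s^{n-2}z(s)^2+s^2\|h\|^2\big).\label{poh2}
\end{align}
\end{lemma}

\begin{proof}
Let $Q$ be the bracket in \eqref{poh1}. We have $|\partial B_r|\,|z'(r)|=\int_{B_r}(g(z)-h)$. Choosing $r\in(s,2s)$ with $|z'(r)|\le z(s)/s$ gives \eqref{poh1}. Taking $r=s$ then gives $s^{n-1}|z'(s)|\le CQ$. Also $s^nG(z(s))\le Cz(s)\int_{B_s}g(z)\le Cs^{2-n}Q^2$. Pohozaev's identity now yields
\[
nP_s-(n-2)D_s=s|\partial B_s|\big(\tfrac12z'(s)^2+G(z(s))\big)-\int_{B_s}h\,x\cdot\nabla z
\le Cs^{2-n}Q^2+D_s+\tfrac12s^2\|h\|^2 ,
\]
which implies \eqref{poh2}.
\end{proof}

We next show that a solution which stays bounded on the unit sphere cannot start with appreciably negative weighted energy. No bound on the growth of $g$ is needed.

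\begin{lemma}\label{weighted}
Let $g=0$ on $[0,M]$. Let $z$ be a bounded solution of $z_t=\Delta z+g(z)$ on $[0,\tau]$ whose datum $z_0$ is radial, Lipschitz and compactly supported, and suppose that $z(1,t)\le M$ on $[0,\tau]$. Then for $c\ge c_0(n,M,\tau)$,
\[
\int\e^{cx_1}\big(G(z_0)-\tfrac12|\nabla z_0|^2\big)\le\e^{-c^2\tau/8}.
\]
\end{lemma}

\begin{proof}
Let $H(t)$ be this integral with $z(t)$ in place of $z_0$, and write $\|z_t\|=\|z_t\|_{L^2(B_2)}$. The datum and the source have compact support, so $z$ and its derivatives have Gaussian decay. In the frame moving with velocity $ce_1$ the equation is a gradient flow in $L^2(\e^{cx_1}{\rm d}x)$, which gives
\begin{equation}\label{H}
H'=c^2H+\int\e^{cx_1}(z_t+c\,\partial_1z)^2\ge c^2H+\e^{-2c}\|z_t\|^2 .
\end{equation}
The inequality uses the fact that $z_t\,\partial_1z$ is odd in $x_1$.

Suppose that $H(0)>\e^{-c^2\tau/8}$, and let $t\in[\tau/4,\tau/2]$. Then $H(t)\ge\e^{c^2\tau/8}$. Since $M\ge[S(\tau-t)z(t)](e_1)$, we have $\int_{B_1}z(t)\le C$, and so $z(s,t)\le Cs^{-n}$ for $s\le1$. Take $s\le1$ with $\e^{2cs}\le n/(n-1)$. By \eqref{poh2}, the contribution of $B_s$ to $H$ is at most
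\[
\e^{-cs}(\e^{2cs}P_s-D_s)\le C(s^{-n-2}+s^2\|z_t\|^2).
\]
By \eqref{poh1}, the rest is at most $\e^cz(s,t)\int_{B_1}g(z)\le C\e^cs^{-n}(1+\|z_t\|)$. Hence
\[
H\le C\big(s^2\|z_t\|^2+\e^{2c}s^{-2n-2}\big).
\]
For large $c$ we may take $s=H^{-\nu}$ with $\nu=1/(4n+4)$. The last term is then $C\e^{2c}H^{1/2}\le H/2$, so $\|z_t\|^2\ge H^{1+2\nu}/2C$. By \eqref{H}, $H'\ge H^{1+\nu}$ on $[\tau/4,\tau/2]$. As $H$ is finite, this forces $H(\tau/4)^{-\nu}\ge\nu\tau/4$, which is false for large $c$.
\end{proof}

\section{A class of Osgood $f$}

We first recall the functions $f_k$, $k>1$, of \cite{LRS}. Fix $\phi_0>2^{1/(k-1)}$ and let $\phi_{i+1}=\phi_i^k$. Then $f_k$ is the continuous function that equals $(1-\phi_0^{1-k})s^k$ on $[0,\phi_0]$, equals $\phi_i-\phi_{i-1}$ on $[\phi_{i-1},\phi_i/2]$, and is affine on $[\phi_i/2,\phi_i]$, for $i\ge1$. It satisfies (H2--H3) and
\begin{equation}\label{fk}
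f_k(s)\le2^ks^k,\qquad f_k(\phi_i)\ge\phi_i^k/2 .
\end{equation}
So \Gq{} holds for $f_k$ exactly when $k<1+2q/n$, or $k=1+2q/n$ and $q>1$.

For $n\ge3$ and general $f$, let $J(a)=\int_1^as^{-1-p_*}f(s)\dee s$. We say that \Sq{} holds if there are numbers $a_j\le b_j$ with $a_j\to\infty$ such that
\[
\frac{f(b_j)}{b_j^{1+2q/n}}\to\infty\qquad\text{and}\qquad
\frac{f(b_j)}{b_j^{p_S}}\,\frac{a_j^\kappa}{J(a_j)}\to\infty.\tag*{\Sq}
\]
Up to a bounded factor, $a^{-\kappa}J(a)$ is a weighted mean of $s^{-p_S}f(s)$ over $[1,a]$. The second condition therefore says that $s^{-p_S}f(s)$ repeatedly climbs far above an earlier mean value.

\begin{lemma}\label{examples}
Let $n\ge3$.
\begin{itemize}
\item[\rm(a)] \Sq{} holds for $f_k$ if $k>\max(p_*,1+2q/n)$.
\item[\rm(b)] \Sq{} holds if \Gq{} fails and $\limsup_{s\to\infty}s^{-p_S}f(s)>0$.
\item[\rm(c)] If $\omega\ge1$ increases to infinity, there is an $f$ satisfying {\rm(H2--H3)}, with $f(s)\le\omega(s)s^{p_*}$ for $s\ge1$, such that \Sq{} holds whenever $1+2q/n\le p_*$.
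\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $b_j=\phi_j=2a_j$. On $[1,a_j]$ we have $f_k(s)\le\min(2^ks^k,\phi_{j-1}^k)$, so $J(a_j)\le C\phi_{j-1}^{k-p_*}$. By \eqref{fk}, the first quantity in \Sq{} tends to infinity and the second is at least $c(\phi_j/\phi_{j-1})^{k-p_*}$.

(b) If $1+2q/n\ge p_S$, or if $s^{-p_S}f(s)$ is unbounded at infinity, we can choose $b_j$ satisfying the first condition with $b_j^{-p_S}f(b_j)\to\infty$. Then let $a_j\to\infty$ slowly enough. Otherwise, use (H3) to find $a_j\to\infty$ with $f(a_j)\le a_j^{p_*}$. Then
\[
J(a_j)\le\int_1^\infty\min(Cs^{p_S},a_j^{p_*})\,s^{-1-p_*}\dee s\le Ca_j^{\kappa p_*/p_S}=o(a_j^\kappa),
\]
and any $b_j\ge a_j$ with $\inf_jb_j^{-p_S}f(b_j)>0$ will do.

(c) Start from $\min(s,1)$. At step $j$ the function is eventually equal to a constant $K_j$. Choose $a_j\ge j$ so large that $\omega(a_j)\ge jK_j$ and the constant stretch before $a_j$ adds at least $1$ to the integral in (H3). Let $f$ rise linearly to $\omega(a_j)a_j^{p_*}$ on $[a_j,2a_j]$ and be constant afterwards. Since $J(a_j)\le K_j$, the choice $b_j=2a_j$ works.
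\end{proof}

\section{Non-existence beyond a prescribed time}

We begin with the easy case of lifespan zero. It shows the basic mechanism: a perturbation that is small in $L^q$ can make the solution large on the unit ball.

\begin{lemma}\label{zero}
If \Gq{} fails, there are radial, compactly supported data $u_0$, arbitrarily small in $L^q$, with $U[u_0]\equiv\infty$ for $t>0$.
\end{lemma}

\begin{proof}
Let $\ep>0$. For each $j\ge1$ there is a radial $\psi_j\in\mathcal D$ supported in $B_1$ with $\|\psi_j\|_q\le2^{-j}\ep$ and $U[\psi_j](2^{-j})\ge2^j\chi_1$. If $\limsup s^{-1-2q/n}f(s)=\infty$, this follows from \eqref{norm} and Lemma~\ref{ign}. Otherwise $q=1$ and it follows from Lemma~\ref{dirac}. Take $u_0=\sum\psi_j$ and use \eqref{complete}.
\end{proof}

To delay this effect we launch fronts from far away, timed to arrive just after time $T$. The timing requires upper and lower bounds at the same height $h$.

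\begin{lemma}\label{start}
Suppose that \Gq{} fails. Let $w_0\in\mathcal D$, $w=U[w_0]$ and $0<\delta\le1\le R$. There are arbitrarily large $h$ with the following property. For every $y\in\R^n$ there exist $t_*\in[0,\delta]$ and $\psi\in\mathcal D$, supported in $B_1(y)$ with $\|\psi\|_q\le\delta$, such that $u=U[w_0+\psi]$ satisfies
\begin{itemize}
\item[\rm(i)] $u\le w+\delta$ outside $B_1(y)$ for $t\le t_*$, and $u(t_*)\le h$ everywhere;
\item[\rm(ii)] $u\ge h$ on $B_R(y)$ for $t\ge\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u\ge b$ on $B_R(y)$ for $t\ge\delta/2$, then \eqref{mild} and \eqref{beta} give $u\ge\beta\delta f(b)/2$ there for $t\ge\delta$. So when $\limsup s^{-1-2q/n}f(s)=\infty$, Lemma~\ref{ign} lets us take $\psi=\Psi_b(\cdot-y)$, $t_*=0$ and $h=2b/\beta$ for suitable large $b$.

It remains to treat $q=1$ with $f(s)\le Cs^{1+2/n}$ for $s\ge1$. Since $({\rm G}_1)$ fails, there are arbitrarily large $b$ with $f(b)\ge b^{1+2/n}L^{-2}$, where $L=\log b$. Put
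\[
\ell=b^{-1/n}L^{-2},\qquad t_*=\ell^2,\qquad h=\ell^{-n}=bL^{2n}.
\]
Choose points $y_1,\dots,y_N\in B_{L^4\ell}(y)$, at least $L\ell$ apart, with $N$ comparable to $L^{3n}$. For $s\in[0,\delta]$ and $\omega$ in the simplex $\{\omega_i\ge0,\ \sum\omega_i=1\}$, let
\[
\psi=s\sum_i\omega_i\vartheta_\varrho(\cdot-y_i),\qquad
\Theta(s,\omega)=\max_{x\in\R^n,\ t\le\ell^2}t^{n/2}u(x,t).
\]
The function $\Theta$ is continuous and strictly increasing in $s$. For large $b$ we have $\Theta(0,\omega)<1$. By Lemma~\ref{dirac} we can fix $\varrho\le\ell$ so that $\Theta(\delta,\omega)>1$ for all $\omega$. Hence $\Theta=1$ defines a continuous function $s=s(\omega)$, and we use this value from now on.

As $u\le t^{-n/2}$, the difference $v=u-w$ solves $v_t=\Delta v+Vv$ for $t\le\ell^2$ with a bounded potential satisfying $V\le C_0/t$. (Consider $v\le1$ and $v>1$ separately.) Let $C_1=2C_0+n+2$ and $d_i=|x-y_i|-\varrho$. The function $t^{-n/2}\exp(C_1-d_i/\sqrt t)$ is a supersolution of this linear equation where $d_i\ge C_1\sqrt t$, and is at least $v$ elsewhere. By comparison,
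\[
t^{n/2}v\le\e^{C_1}\sum_{i:\,\omega_i>0}\e^{-d_i/\sqrt t}\qquad(t\le\ell^2).
\]
For large $b$ this gives (i). It also shows that $t^{n/2}u=1$ is possible only within distance $L\ell/4$ of a point $y_i$ with $\omega_i>0$.

Let $A_i$ be the closed set of $\omega$ for which $t_i^{n/2}u(\xi_i,t_i)=1$ for some $t_i\le\ell^2$ and $|\xi_i-y_i|\le L\ell/4$. We have shown that every $\omega$ lies in some $A_i$ with $\omega_i>0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} says that closed sets with this property have a common point. Take $\omega$ to be such a point.

Formula \eqref{mild} on $[t/2,t]$ gives $|\nabla u|\le Ct^{-(n+1)/2}$ for $t\le\ell^2$. So $u(t_i)$ has mass at least $c$ in $B_\ell(\xi_i)$, and $u(\ell^2)$ has mass at least $c'$ in each of the disjoint balls $B_{2\ell}(\xi_i)$. After a further time $L^8\ell^2$ the heat flow alone gives
\[
u\ge cN(L^4\ell)^{-n}\ge c'bL^n\qquad\text{on }B_{L^4\ell}(y).
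\]
For large $b$ we have $L^4\ell\ge2r(b)$, so Lemma~\ref{ign} gives $u\ge b$ on $B_R(y)$ for $t\ge\delta/2$. Since $f(b)/h\to\infty$, (ii) follows.
\end{proof}

\begin{proposition}\label{front}
Suppose that \Gq{} fails. Let $w_0\in\mathcal D$, $w=U[w_0]$, $0<T<T'$ and $0<\ep<1$. There is a $\psi\in\mathcal D$, vanishing on $B_{1/\ep}$ with $\|\psi\|_q\le\ep$, such that $u=U[w_0+\psi]$ satisfies
\[
u\le w+\ep\quad\text{on }B_{1/\ep}\times[0,T],\qquad u(T')\ge\ep^{-1}\chi_1 .
\]
\end{proposition}

\begin{proof}
Let $\dot Z=f(Z)$ with $Z(0)=1+\|w_0\|_\infty$, so that $w+1\le Z$. Let $N=\max(Z(T'),1/\ep)$ and let $\Lambda$ be a Lipschitz constant for $f$ on $[0,N]$. Fix $\mu>1$ with $\mu^2T<T'$, and $\eta\in(0,\ep)$ with
\[
\eta\e^{\Lambda T}N^2\le\min\big(\tfrac14,\tfrac{\mu-1}{16}\big).
\]
Choose $R_1\ge1/\ep$ so that $w\le\eta/2$ for $|x|\ge R_1$, $t\le T'$. Then choose $R_2>R_1$, $\delta>0$ and $R\ge1$ with
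\[
\e^{(\Lambda+1)T'}(\delta+\e^{R_1-R_2})\le\eta/2,\qquad2\delta\le T'-\mu^2T,\qquad T'(1+2nT')\le\delta R^2 .
\]
Let $h>2N$ be one of the large numbers given by Lemma~\ref{start}. Constants $C$ below are independent of $h$.

\emph{Step 1: a planar front.} Let $z(\xi,t)$ solve $z_t=z_{\xi\xi}+f(z)$ with datum $h$ for $\xi<0$ and $0$ for $\xi>0$. It is non-increasing in $\xi$, and $z(0,t)\ge h/2>N$. For $\nu\ge1$ the function $z(\nu\xi,\nu^2t)$ is a supersolution with the same datum, so
\begin{equation}\label{scale}
z(\nu\xi,\nu^2t)\ge z(\xi,t).
\end{equation}
Differentiating at $\nu=1$ shows that $z_t\ge0$ for $\xi>0$. Choose $X$ with $z(X,T)=N$. Comparison with the heat equation shows that $X\to\infty$ as $h\to\infty$. For $\xi\ge X$ and $t\le T$ we have $z\le N$, and therefore
\begin{equation}\label{tail}
z\le N\e^{(\Lambda+1)t-(\xi-X)} .
\end{equation}
Let $\gamma(t)=\int_{\{z<N\}}z_t\dee\xi$. Integrating the equation over $(\xi,\infty)$ gives $|z_\xi|\le\gamma$ where $z<N$. Moreover $\int_0^T\gamma=\int_0^\infty\min(z(\xi,T),N)\dee\xi\le NX+C$. Hence
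\begin{equation}\label{shift}
\ell(t):=4\eta\e^{\Lambda T}\int_0^t\gamma\le\tfrac{\mu-1}4X+C\qquad(t\le T).
\end{equation}
Put $\lambda=(1+\mu)X/2$ and $y=-\lambda e_1$, and take $\psi$ and $t_*$ from Lemma~\ref{start}.

\emph{Step 2: the upper bound.} Evaluate $z$ at $\xi=x_1+\lambda-1-\ell(t)$ and set
\[
\bar u=z+\theta d^2,\qquad\theta=\eta\e^{\Lambda t},\qquad d=(Z-z)_+\qquad(t\le T).
\]
Since $2\theta d\le1/2$, we have $\bar u\ge\eta$ everywhere and $\bar u\le N$ where $d>0$. There
\begin{align*}
\bar u_t-\Delta\bar u&=(1-2\theta d)\big(f(z)+\ell'|z_\xi|\big)+2\theta d\,f(Z)+\Lambda\theta d^2-2\theta z_\xi^2\\
&\ge f(z)+\Lambda\theta d^2+|z_\xi|\big(\tfrac12\ell'-2\theta\gamma\big)\ge f(\bar u).
\end{align*}
The same inequality is clear where $d=0$. As $\bar u$ is $C^1$ in $x$, it is a supersolution.

Suppose that $u\le1$ on $\{x_1=-R_2\}$ for $t_*\le t\le t_*+t_0$, where $t_0\le T$. By Lemma~\ref{start}(i) this holds for small $t_0$. During this time, comparison in $\{x_1>-R_2\}$ gives first $u\le Z\le N$ and then
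\[
u-w\le\e^{(\Lambda+1)t}\big(\delta+\e^{-(x_1+R_2)}\big).
\]
Thus $u\le w+\eta/2$ for $x_1\ge-R_1$, and $u\le\eta$ on $\{x_1=-R_1\}$. In $\{x_1<-R_1\}$ we have $u(t_*)\le\bar u(0)$ by Lemma~\ref{start}(i), and hence $u(t_*+t)\le\bar u(t)$ for $t\le t_0$. On $\{x_1=-R_2\}$, \eqref{shift} gives $\xi-X\ge\frac{\mu-1}4X-C$. By \eqref{tail}, $\bar u\le1/2$ there once $h$ is large. By continuity we may take $t_0=T$, which proves the upper bound.

\emph{Step 3: the lower bound.} Let $\dot Y=f(Y)$ on $\R$ with $Y(0)=h$. Since $Y$ is increasing and convex,
\[
Y\big(t-T'R^{-2}(|x-y|^2+2nt)\big)
\]
is a subsolution. It is at most $h$ on the parabolic boundary of $B_R(y)\times(0,T')$, so by Lemma~\ref{start}(ii) it lies below $u(t+\delta)$ in this cylinder. Thus $u(t)\ge Y(t-2\delta)$ on $B_1(y)$ for $\delta\le t\le T'$.

The function $z(|x-y|-1+(n-1)t,t)$ is a subsolution for $|x-y|>1$, vanishes there initially, and is at most $Y(t)$. It therefore lies below $u(x,T'-\mu^2T+t)$ for $t\le\mu^2T$. For $x\in B_1$ and large $h$, \eqref{scale} gives
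\[
u(x,T')\ge z\big(\lambda+(n-1)T',\mu^2T\big)\ge z(\mu X,\mu^2T)\ge z(X,T)=N\ge1/\ep .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $n\ge1$ and $1\le q<\infty$, and let $f$ satisfy {\rm(H2--H3)}.
\begin{itemize}
\item[\rm(a)] If \Gq{} holds then $\TT_q=\{\infty\}$.
\item[\rm(b)] If \Gq{} fails then $\TT_q=[0,\infty]$, and the data with any given lifespan $T$ are dense among the non-negative functions in $L^q(\R^n)$. For $0<T<\infty$ they can be chosen smooth, with $U[u_0]$ classical on $\R^n\times(0,T]$ and identically infinite for $t>T$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{reg}(b). For (b), take any $\psi_0\in\mathcal D$ and $\ep\in(0,1)$. The lifespan of $\psi_0$ is infinite, and adding a datum from Lemma~\ref{zero} makes it zero.

Let $0<T<\infty$. For $j\ge1$ obtain $\psi_j$ from Proposition~\ref{front} with $w_0=\psi_0+\dots+\psi_{j-1}$, $T'=T+2^{-j}$, and $2^{-j}\ep$ in place of $\ep$. The sum $u_0=\sum\psi_j$ is locally finite and $\|u_0-\psi_0\|_q\le\ep$. The solutions starting from the partial sums increase to $U[u_0]$, and they converge locally uniformly on $\R^n\times[0,T]$. By interior regularity $U[u_0]$ is classical for $0<t\le T$. By \eqref{complete} it is infinite for $t>T$.
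\end{proof}

\section{Delayed blow-up from a single singularity}

We now obtain the same delay from a bump at the origin. Its amplitude is tuned so that the solution becomes large by time $T'$. An energy argument then shows that the disturbance remains concentrated until time $T$.

\begin{proposition}\label{delay}
Let $n\ge3$ and suppose that \Sq{} holds. Let $w_0\in\mathcal D$ be radial, $w=U[w_0]$, $0<T<T'$ and $0<\ep<1$. There is a radial $\psi\in\mathcal D$, supported in $B_\ep$ with $\|\psi\|_q\le\ep$, such that $u=U[w_0+\psi]$ satisfies
\begin{equation}\label{D}
u\le w+\ep\quad\text{for }|x|\ge\ep,\ t\le T,\qquad u(T')\ge\ep^{-1}\chi_1 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $M\ge1$ with $M\ge2w$ and $MS(t)\chi_1\ge\ep^{-1}\chi_1$ for $t\le T'$. Let $\Lambda$ be a Lipschitz constant for $f$ on $[0,M]$. Put $g=(f-f(M))_+$, $G(s)=\int_0^sg$ and $K=4\e^{\Lambda T}$. Write $a=a_j$, $b=b_j$ and $r=r(b)$. Limits are taken as $j\to\infty$, and constants are independent of $j$.

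Condition \Sq{} says that $\|\Psi_b\|_q\to0$ and $(b^2r^{n-2}/a)^\kappa J(a)\to0$. We can therefore choose $m=m_j$ with
\begin{equation}\label{m}
b^2r^{n-2}=o(am),\qquad m^\kappa J(a)\to0 .
\end{equation}
Define $A=a/K$, $\rho^{n-2}=m/A$ and $\sigma^{n-2}=m$. Then $A\to\infty$, while $m$, $\sigma$, $\rho/\sigma$ and $r/\rho$ tend to zero.

Let $\psi=\lambda\Psi_b$. The quantity $\max_{t\le T'}u(1,t)$ is less than $M$ for $\lambda=0$. For $\lambda=1$ and large $j$ it exceeds $M$, by Lemma~\ref{ign}. Choose $\lambda\in(0,1)$ so that
\begin{equation}\label{tune}
\max_{t\le T'}u(1,t)=M .
\end{equation}
The second inequality in \eqref{D} follows from the choice of $M$.

The difference $v=u-w$ satisfies
\begin{equation}\label{v}
v_t=\Delta v+g(u)+F,\qquad 0\le F:=f(\min(u,M))-f(w)\le\min(\Lambda v,f(M)).
\end{equation}
Let $t_0\in(0,T]$ be maximal such that $u(\rho,t)\le A$ on $[0,t_0]$. We work on this interval and prove that $t_0=T$. Put
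\[
I=\int_0^{t_0}\|v_t\|_2^2\dee t,\qquad\Xi=Am+I .
\]

\emph{Step 1: the exterior of $B_\rho$.} Let $\Gamma=m|x|^{2-n}$, so that $\Gamma(\rho)=A$. Substituting $s=K\Gamma$ and using \eqref{m},
\[
\int_{|x|>\rho}g(K\Gamma)\le Cm^{1+\kappa}J(a)=o(m).
\]
Let $\Gamma_1$ be the Newtonian potential of the restriction of $g(K\Gamma)$ to $|x|>\rho$. By Newton's theorem, $0\le\Gamma_1\le\Gamma$ for large $j$. Hence $V=\e^{\Lambda t}(\Gamma+\Gamma_1)$ satisfies $2V\le K\Gamma$ and $V_t-\Delta V\ge\Lambda V+g(2V)$ for $|x|>\rho$. Since $w\le M/2$, we have $g(u)\le g(2v)$. Comparison gives
\begin{equation}\label{ext}
2v\le K\Gamma\quad(|x|\ge\rho),\qquad\int_{|x|>\rho}g(u)=o(m),\qquad\int_{|x|>\rho}G(u)=o(Am).
\end{equation}
In particular
\begin{equation}\label{us}
u(s,t)\le Cms^{2-n}\qquad(\rho\le s\le2\sigma).
\end{equation}
Lemma~\ref{poh} applies to $u(t)$ with $h=u_t-f(\min(u,M))=v_t+O(1)$. By \eqref{poh1}, $\int_{B_\rho}g(u)\le C(m+\rho^2\|v_t\|_2^2)$. Also $\|\psi\|_1\le Cbr^n=o(m)$. Integrating \eqref{v} and using Gronwall's inequality,
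\begin{equation}\label{mass}
\int_0^{t_0}\|g(u)\|_1\dee t+\sup_{t\le t_0}\|v\|_1\le C(m+\rho^2I)=o(\Xi).
\end{equation}

\emph{Step 2: a lower bound for the energy.} Let $c=\sigma^{-1/4}$, and let $\varphi(x)$ be the mean of $\e^{cy_1}$ over the sphere $|y|=\min(|x|,2\sigma)$. Then $1\le\varphi\le1+o(1)$ and $|\nabla\varphi|\le c\sinh(2c\sigma)\chi_{2\sigma}=o(1)\chi_{2\sigma}$. Define
\[
\EE=\int\varphi\big(\tfrac12|\nabla v|^2-G(u)\big),\qquad
\EE_*=\frac12\int_{B_{2\sigma}}\varphi|\nabla u|^2-\int_{B_\rho}\varphi\,G(u).
\]
Since $w$ is radial and $\Delta w$ is bounded, $|\nabla w|\le C|x|$. So $|\nabla u|^2\le|\nabla v|^2+C|x||\nabla u|$. Integration by parts gives $\int_{B_{2\sigma}}|x||\nabla u|\le n\int_{B_{2\sigma}}u\le C\sigma^n+n\|v\|_1$. With \eqref{ext} and \eqref{mass} this yields
\begin{equation}\label{compare}
\EE_*\le\EE+o(\Xi).
\end{equation}

Fix $t$. Let $z_0=u(t)$ in $B_\sigma$, and $z_0=\min\{u(t),\,u(\sigma,t)(2-|x|/\sigma)_+\}$ outside. The solution of $z_t=\Delta z+g(z)$ with datum $z_0$ lies below $u(t+\cdot)$. By \eqref{tune}, Lemma~\ref{weighted} applies with $\tau=T'-T$. Since $u(\sigma,t)\le C$ by \eqref{us},
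\[
-\e^{-c^2\tau/8}\le\int\varphi\big(\tfrac12|\nabla z_0|^2-G(z_0)\big)\le\EE_*+C\sigma^{n-2}.
\]
By the choice of $c$, it follows that
\begin{equation}\label{lower}
\EE_*\ge-Cm .
\end{equation}

\emph{Step 3: the dissipation is small.} Let $\Sigma=\sup_{t\le t_0}(\EE_*)_+$, and let $D_s$ and $P_s$ refer to $u(t)$. For $\rho\le s\le2\sigma$ we have $D_s\le\Sigma+(1+o(1))P_s$. Combining this with \eqref{poh2} and \eqref{us},
\begin{equation}\label{Ds}
D_s\le C\big(\Sigma+m^2s^{2-n}+s^2\|v_t\|_2^2\big).
\end{equation}
By \eqref{v} and Young's inequality,
\begin{align*}
\EE'&=-\int\varphi v_t^2+\int\varphi Fv_t-\int v_t\nabla\varphi\cdot\nabla v-\int\varphi g(u)w_t\\
&\le-\tfrac12\|v_t\|_2^2+C\big(\|v\|_1+\|g(u)\|_1\big)+o(1)(D_{2\sigma}+\sigma^n).
\end{align*}
Initially $\EE(0)\le Cb^2r^{n-2}=o(Am)$. Integrating, and using \eqref{mass}, \eqref{compare} and \eqref{Ds} with $s=2\sigma$, we obtain
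\[
\EE_*(t)+\frac12\int_0^t\|v_t\|_2^2\le o(Am+I+\Sigma)\qquad(t\le t_0).
\]
Together with \eqref{lower} this gives
\begin{equation}\label{small}
\Sigma+I=o(Am)=o(A^2\rho^{n-2}).
\end{equation}

\emph{Step 4: conclusion.} Fix $R\ge1$; the constants below do not depend on it. If $t_0\ge\rho^2$, pick $t_1\in[t_0-\rho^2,t_0]$ with $\rho^2\|v_t(t_1)\|_2^2\le I$. At this time \eqref{Ds} and \eqref{small} give $D_{R\rho}\le CAm(R^{2-n}+o(1))$. By the Cauchy--Schwarz inequality and \eqref{us},
\[
u(\rho/2,t_1)\le u(R\rho,t_1)+C(\rho^{2-n}D_{R\rho})^{1/2}\le CA\big(R^{1-n/2}+o(1)\big).
\]
If $t_0<\rho^2$, the same bound holds with $t_1=0$, because $u(\rho/2,0)\le M$. In both cases $\|v(t_0)-v(t_1)\|_2\le\rho I^{1/2}$. Taking quadratic means over $B_\rho\setminus B_{\rho/2}$,
\[
u(\rho,t_0)\le u(\rho/2,t_1)+M+C\rho^{1-n/2}I^{1/2}\le CA\big(R^{1-n/2}+o(1)\big).
\]
Choosing $R$ and then $j$ large gives $u(\rho,t_0)<A$, so $t_0=T$. Since $m\to0$, \eqref{ext} now gives the first inequality in \eqref{D}.
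\end{proof}

\begin{theorem}\label{compact}
Let $n\ge3$ and let $f$ satisfy {\rm(H2--H3)} and \Sq. This includes every such $f$ for which \Gq{} fails and $\limsup s^{-p_S}f(s)>0$. Then $\TT_q^c=[0,\infty]$. For $0<T<\infty$ the datum can be chosen radial and smooth away from the origin, with $U[u_0]$ classical on $(\R^n\setminus\{0\})\times(0,T]$ and identically infinite for $t>T$.
\end{theorem}

\begin{proof}
The second sentence is Lemma~\ref{examples}(b). Bounded data and Lemma~\ref{zero} give the lifespans $\infty$ and $0$. For $0<T<\infty$, repeat the construction in Theorem~\ref{main} with a radial $\psi_0$, using Proposition~\ref{delay} in place of Proposition~\ref{front}. The supports of the $\psi_j$ shrink to the origin, and the solutions converge locally uniformly on $(\R^n\setminus\{0\})\times[0,T]$. Then apply \eqref{complete}.
\end{proof}

\section{A zero--infinity law}

In the opposite direction, the following conditions rule out delayed blow-up for compactly supported data.

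\begin{theorem}\label{law}
Let $f$ satisfy {\rm(H2--H3)} and suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $n=1$;
\item[\rm(b)] $n=2$ and $f(s)\le C\e^{\gamma s}$ for some $C,\gamma>0$;
\item[\rm(c)] $n\ge3$ and $f(s)\le C(1+s^{p_*})$;
\item[\rm(d)] $n\ge3$ and $s^{-p}f(s)$ is eventually non-increasing for some $p<p_S$.
\end{itemize}
If $0\le u_0\in L^1(\R^n)$ has compact support and $T^*(u_0)>0$, then $u_0$ is regular. Hence $\TT_q^c=\{0,\infty\}$ whenever \Gq{} fails.
\end{theorem}

Case (b) uses a parabolic form of the Brezis--Merle estimate \cite{BM}. Case (d) uses the integral inequality of Gidas and Spruck \cite{GS}, applied to $1+u$ with $u_t$ as a forcing term. An estimate of that kind is used for pure powers in \cite{RCD}.

\begin{proof}
Let $u=U[u_0]$, $u_j=U[\min(u_0,j)]$ and $0<\tau<T^*(u_0)$. As $\tau$ is arbitrary, it suffices to find one $t\in(0,\tau)$ for which $u(t)$ is regular. The last assertion then follows from Lemma~\ref{zero}.

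Let $u_0$ be supported in $B_R$. Since $u$ is finite at some point later than $\tau$, \eqref{mild} gives
\[
\sup_{t\le\tau}\int_{B_R}u(t)<\infty,\qquad\int_0^\tau\int_{B_{3R}}f(u)<\infty .
\]
If $|y|\le R$ and $|x|\ge3R$, then $B_R$ lies on the same side as $y$ of the hyperplane bisecting $x$ and $y$. Comparing $u_j$ with its reflection gives $u_j(x,t)\le u_j(y,t)$. So $u$ is bounded for $|x|\ge3R$, $t\le\tau$, and $f(u_j)\le Cu_j$ there. Gronwall's inequality for $\|u_j\|_1$ and monotone convergence now give
\begin{equation}\label{L1}
\sup_{t\le\tau}\|u(t)\|_1<\infty,\qquad f(u)\in L^1(\R^n\times(0,\tau)).
\end{equation}

\emph{Cases {\rm(a)--(c)}.} Let $\ep>0$ and $F_l=(f(u)-l)_+$. By \eqref{L1}, $F_l\to0$ in $L^1$ as $l\to\infty$. The weak-type maximal inequality therefore gives $l$ and $t\in(0,\tau)$ such that
\[
\int_0^\delta\|F_l(t-s)\|_1\dee s\le\ep\delta\qquad\text{for all }\delta\le t .
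\]
We have $u(t)\le C_0+V$, where $V=\int_0^tS(s)F_l(t-s)\dee s$. For any set $E$ of finite measure,
\[
\int_EV\le\int_0^t\min(1,|E|s^{-n/2})\|F_l(t-s)\|_1\dee s\le\ep\int_0^t\min(1,|E|s^{-n/2})\dee s ,
\]
because the weight is non-increasing in $s$.

If $n=1$ the right side is at most $C|E|$, so $V$ is bounded. If $n=2$ it is at most $\ep|E|(1+\log_+(t/|E|))$. Hence $|\{V>\lambda\}|\le t\e^{1-\lambda/\ep}$ for $\lambda>\ep$, and Lemma~\ref{reg}(c) applies when $2\gamma\ep<1$. If $n\ge3$ it is at most $C\ep|E|^{2/n}$, so the weak $L^{p_*}$ norm of $V$ is at most $C\ep$. Since $1+2p_*/n=p_*$, Lemma~\ref{reg}(a) applies for small $\ep$.

\emph{Case {\rm(d)}.} Let $2^*=2n/(n-2)$. Condition $({\rm G}_{2^*})$ holds, so it suffices to find a time at which $u(t)\in L^{2^*}$. Increasing $p$, we may assume that $p_*<p<p_S$ and $(1+s)f'(s)\le pf(s)$ for almost all $s\ge s_0\ge1$. Choose $\theta\in(2/n,\kappa)$ so close to $\kappa$ that
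\[
\gamma:=\frac{n+2}n+\frac{4-n}{2n}\,\theta>\frac{n-1}n(p-\theta).
\]
This is possible because equality holds at $(\theta,p)=(\kappa,p_S)$. For small $\eta>0$, the number $r$ defined by $(2-2\eta)/2^*+(\theta+2\eta)/r=1$ is close to $n\theta/2$ and so lies in $(1,p_*)$. By \eqref{mild} and \eqref{L1}, $\|u\|_r\in L^1(0,\tau)$. Hence $\|u\|_1+\|u\|_r+\|f(u)\|_1$ is bounded on a set $\mathcal G\subset(0,\tau)$ of positive measure.

Fix $t\in\mathcal G$. Put $z=u_j(t)\in H^2\cap W^{1,\infty}$, $v=1+z$, $h=\Delta z+f(z)$ and $Q=1+\|h\|_2$. Constants are independent of $j$ and $t$. First,
\begin{equation}\label{low}
\int_{\{z\le s_0\}}|\nabla z|^2=\int\min(z,s_0)(f(z)-h)\le CQ .
\end{equation}
Next let
\begin{gather*}
I_1=\int v^{-\theta-2}|\nabla z|^4,\qquad I_2=\int v^{-\theta-1}|\nabla z|^2\Delta z,\\
I_3=\int v^{-\theta}(\Delta z)^2,\qquad I_4=\int v^{-\theta-1}f(z)|\nabla z|^2 .
\end{gather*}
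Integration by parts, justified by mollification, gives
\[
I_5:=\int v^{-\theta-1}D^2z(\nabla z,\nabla z)=\tfrac{1+\theta}2I_1-\tfrac12I_2,\qquad
\int v^{-\theta}|D^2z|^2=I_3-\theta I_2+\theta I_5 .
\]
Apply $|X|^2\ge(\operatorname{tr}X)^2/n$ to $X=D^2z-(1+\theta)v^{-1}\nabla z\otimes\nabla z$ and integrate against $v^{-\theta}$. The result is
\[
\alpha I_1\le\gamma I_2+\frac{n-1}nI_3,\qquad\alpha=\frac{(1+\theta)(2-(n-2)\theta)}{2n}>0 .
\]
Now substitute $\Delta z=h-f(z)$. With one more integration by parts and \eqref{low},
\[
I_2\le-I_4+I_1^{1/2}Q,\qquad I_3\le I_3^{1/2}Q+(p-\theta)I_4+CQ .
\]
By Young's inequality and the choice of $\theta$, the terms in $I_4$ can be discarded, leaving $I_1\le CQ^2$. The H\"older and Sobolev inequalities give
\[
\int_{\{z>s_0\}}|\nabla z|^2\le CI_1^{1/2}\Big(\int z^{2+\theta}\Big)^{1/2}\le CQ\|\nabla z\|_2^{1-\eta}.
\]
With \eqref{low} this shows that $\|\nabla z\|_2\le CQ^{1/(1+\eta)}$. By Nash's inequality $\|z\|_2$ obeys the same bound.

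Let $E=\frac12\|\nabla z\|_2^2-\int\int_0^zf$ be the energy of $u_j$, so that $E'=-\|h\|_2^2$ at all positive times. Since $\int zf(z)=\|\nabla z\|_2^2+\int zh$, we have $|E|\le CQ^{1+1/(1+\eta)}$ on $\mathcal G$. Thus
\[
-E'\ge c|E|^\nu-1\quad\text{on }\mathcal G,\qquad\nu=\frac{2+2\eta}{2+\eta}>1 .
\]
Fix $t_1<t_2$ dividing $\mathcal G$ into three parts of positive measure. If $E(t_1)$ is large, integrating $(E^{1-\nu})'$ over $(0,t_1)$ gives $E(t_1)^{1-\nu}\ge c'|\mathcal G\cap(0,t_1)|$. So $E(t_1)\le C$. The same argument on $(t_2,\tau)$ gives $E(t_2)\ge-C$. Therefore
\[
\int_{\mathcal G\cap(t_1,t_2)}\|u_j\|_{2^*}^2\dee t\le C\big(1+E(t_1)-E(t_2)\big)\le C .
\]
Letting $j\to\infty$ gives the required time.
\end{proof}

Combining Lemma~\ref{examples}(a), \eqref{fk} and the three theorems settles the family of \cite{LRS}, including all critical cases.

\begin{corollary}\label{family}
Let $f=f_k$. If $k<1+2q/n$, or if $k=1+2q/n$ and $q>1$, then $\TT_q=\TT_q^c=\{\infty\}$. In every other case $\TT_q=[0,\infty]$ and
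\[
\TT_q^c=\begin{cases}\{0,\infty\},&(n-2)k\le n,\\ [0,\infty],&(n-2)k>n.\end{cases}
\]
\end{corollary}

By Lemma~\ref{examples}(c), the constant in Theorem~\ref{law}(c) cannot be replaced by any function increasing to infinity. The same is true of $\gamma$ in Theorem~\ref{law}(b).

\begin{proposition}
Let $n=2$ and let $\omega\ge1$ increase to infinity. There is an $f$ satisfying {\rm(H2--H3)}, with $f(s)\le\e^{s\omega(s)}$, such that $\TT_q^c=[0,\infty]$ for every $q$.
\end{proposition}

\begin{proof}
Start from $\min(s,1)$. At step $j$ the function is eventually constant and has a Lipschitz constant $\Lambda_j$. Choose $a=a_j\ge j$ so large that $\omega(a)\ge j\e^{j\Lambda_j}$ and the constant stretch before $a$ adds at least $1$ to the integral in (H3). Put $\rho=\e^{-a\omega(a)/4}$. Let $f$ rise linearly to $\rho^{-4}$ on $[a,a+\rho^3]$ and be constant afterwards. The limit satisfies (H2--H3) and the stated bound, and \Gq{} fails for all $q$.

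We prove the conclusion of Proposition~\ref{delay} when $\Delta w_0(0)<0$. This property survives the addition of radial functions in $\mathcal D$, so the proof of Theorem~\ref{compact} then applies.

Let $b=a+1$. As $j\to\infty$, $\|\Psi_b\|_q\to0$ and $r(b)=o(\rho)$. By Lemma~\ref{ign} we can choose $\psi=\lambda\Psi_b$, $0<\lambda<1$, so that $\max_{t\le T}u(\rho,t)=a$. Let $K_0$ be the modified Bessel function, so that $K_0(\rho)\sim a\omega(a)/4$. Comparison in $|x|>\rho$ gives
\[
u-w\le a\e^{(\Lambda_j+1)t}K_0(|x|)/K_0(\rho)\qquad(t\le T),
\]
which tends to zero uniformly for $|x|\ge\ep$.

Choose $t_0\le T$ with $u(\rho,t_0)=a$. The function $u-S(t)w_0$ is radial, and $[\Delta S(t)w_0](0)<0$ on $[0,T]$. Hence $u(\rho/2,t_0)\ge a+c\rho^2$ with $c>0$ independent of $j$. For $s\le\rho^3$ and large $j$ it follows that
\[
u(t_0+s)\ge(a+c\rho^2)\big(1-\e^{-1/(64\rho)}\big)\ge a+\rho^3\qquad\text{on }B_{\rho/4}.
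\]
By \eqref{mild} and \eqref{beta}, $u(t_0+\rho^3)\ge\beta\rho^{-1}\chi_{\rho/4}\ge\Psi_b$. Lemma~\ref{ign} gives $u(T')\ge b\chi_1$.
\end{proof}

Finally, the exponent $p_S$ in Theorem~\ref{compact} cannot be lowered. Let $\max(p_*,1+2q/n)<p<p'<p_S$. Put $f(s)=s^p$ on $[0,1]$, and then alternate two operations. Keep $f$ constant until the integral in (H3) has grown by $1$; then follow a multiple of $s^{p'}$ until the graph meets $s^p$ again. The resulting continuous $f$ has $\limsup s^{-p}f(s)=1$, and $\TT_q^c=\{0,\infty\}$ by Theorem~\ref{law}(d).

\section{Discussion}

For data in $L^q(\R^n)$ the Osgood condition puts no restriction on the time of blow-up. As soon as one datum fails to give a global solution, every lifespan occurs. For compactly supported data a finite positive lifespan requires a singularity that persists, and this brings in the Serrin and Sobolev exponents.

Two questions are left open. First, we have not characterised $\TT_q^c$ for every individual $f$ between these exponents, nor for every superexponential $f$ in the plane. The order of growth cannot decide it. For $\max(p_*,1+2q/n)<p<p_S$, both $f_p$ and the last example of Section 7 satisfy $0<\limsup s^{-p}f(s)<\infty$, but only the first has compactly supported data with finite positive lifespan. We do not know whether $\TT_q^c$ is always one of $\{\infty\}$, $\{0,\infty\}$ and $[0,\infty]$.

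Second, on a bounded domain fronts cannot arrive from infinity, so one expects the Dirichlet problem to behave like the compactly supported case. Our proof of delayed blow-up uses radial symmetry, and a general domain would need a different argument.

\begin{thebibliography}{99}
\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978) 33--76.
\bibitem{BC} P. Baras, L. Cohen, Complete blow-up after $T_{\max}$ for the solution of a semilinear heat equation, J. Funct. Anal. 71 (1987) 142--174.
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991) 1223--1253.
\bibitem{FM} P.C. Fife, J.B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977) 335--361.
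\bibitem{FHIL} Y. Fujishima, K. Hisa, K. Ishige, R. Laister, Solvability of superlinear fractional parabolic equations, J. Evol. Equ. 23 (2023).
\bibitem{FHL} Y. Fujishima, K. Hisa, R. Laister, Well-posedness of heat equations with nonlinearities of arbitrarily rapid growth, arXiv:2504.06104.
\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981) 525--598.
\bibitem{KKM} B. Knaster, C. Kuratowski, S. Mazurkiewicz, Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, Fund. Math. 14 (1929) 132--137.
\bibitem{LRS} R. Laister, J.C. Robinson, M. Sier\.z\k{e}ga, Non-existence of local solutions for semilinear heat equations of Osgood type, J. Differential Equations 255 (2013) 3020--3028.
\bibitem{LRS2} R. Laister, J.C. Robinson, M. Sier\.z\k{e}ga, Non-existence of local solutions of semilinear heat equations of Osgood type in bounded domains, C. R. Math. 352 (2014) 621--626.
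\bibitem{LRSV} R. Laister, J.C. Robinson, M. Sier\.z\k{e}ga, A. Vidal-L\'opez, A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016) 1519--1538.
\bibitem{M} C.B. Muratov, A global variational structure and propagation of disturbances in reaction-diffusion systems of gradient type, Discrete Contin. Dyn. Syst. Ser. B 4 (2004) 867--892.
\bibitem{MZ} C.B. Muratov, X. Zhong, Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations, arXiv:1506.09146.
\bibitem{NST} W.-M. Ni, P.E. Sacks, J. Tavantzis, On the asymptotic behavior of solutions of certain quasilinear parabolic equations, J. Differential Equations 54 (1984) 97--120.
\bibitem{PY} P. Pol\'a\v{c}ik, E. Yanagida, On bounded and unbounded global solutions of a supercritical semilinear heat equation, Math. Ann. 327 (2003) 745--771.
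\bibitem{QS} P. Quittner, Ph. Souplet, Superlinear Parabolic Problems, Birkh\"auser, Basel, 2007.
\bibitem{QS2} P. Quittner, Ph. Souplet, Oscillatory blow-up and gradient estimates for semilinear heat equations, arXiv:2608.14257.
\bibitem{RS} J.C. Robinson, M. Sier\.z\k{e}ga, Supersolutions for a class of semilinear heat equations, Rev. Mat. Complut. 26 (2013) 341--360.
\bibitem{RCD} Subcritical parabolic Lane--Emden equation on complete RCD spaces, preprint, arXiv:2612.33961.
\bibitem{Tor} B.T. Torebek, Instantaneous complete blow-up for the doubly critical semilinear heat equation, arXiv:2611.36014.
\bibitem{W} F.B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, Israel J. Math. 38 (1981) 29--40.
\end{thebibliography}

\end{document}
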